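\documentclass[reqno]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{commentary}[theorem]{Comment}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}

\title{The limits of the automorphism criteria for Ceresa cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The modified diagonal of a complex curve $X$ of genus $g\ge2$ is a homologically trivial class $\Delta_X\in \mathrm{CH}^2(X^3)_\Q$ \cite{GS}, which we base at $K_X/(2g-2)$. It vanishes exactly when the Ceresa cycle of $X$ is torsion \cite{Zhang}. Qiu and Zhang \cite[Theorem 1.2.1]{QZ} proved that $\Delta_X=0$ whenever
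\begin{equation}\tag{$*$}\label{star}
\bigl(H^1(X,\C)^{\otimes3}\bigr)^{\Aut X}=0 .
\end{equation}
They conjectured \cite[Conjecture 1.4.2]{QZ} that \eqref{star} holds for non-hyperelliptic curves of arbitrarily large genus, and along non-hyperelliptic families of arbitrarily large dimension. We disprove both parts and find where the examples end.

Let $E$ be the elliptic curve $v^2=u^3+1$, and let $Y\to E$ be the double cover $w^2=v$. Let $X_9$ be the pullback of $Y$ along multiplication by $2$ on $E$. It has genus $9$.

\begin{theorem}\label{thm:main}
A non-hyperelliptic curve of genus at least $6$ satisfies \eqref{star} if and only if it is the Fricke--Macbeath curve of genus $7$ or the curve $X_9$. In every genus, the non-hyperelliptic curves satisfying \eqref{star} form a locus of dimension at most $2$.
\end{theorem}

Laga and Shnidman \cite[Theorems A and B]{LS} found two criteria with weaker hypotheses, in terms of the Jacobian $J$. If $H^3(J)_{\mathrm{prim}}^{\Aut X}=0$, the Ceresa cycle is torsion. If $H^0(J,\Omega_J^3)^{\Aut X}=0$, the Hodge conjecture implies that it is torsion modulo algebraic equivalence. They asked \cite[\S1.3]{LS} whether either criterion applies to non-hyperelliptic curves of arbitrarily large genus. Holomorphic $3$-forms are primitive, so the next result answers no for both.

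\begin{theorem}\label{thm:forms}
If $X$ is non-hyperelliptic of genus $g\ge10^8$, then $\dim H^0(J,\Omega^3_J)^{\Aut X}\ge g/50$.
\end{theorem}

\subsection{Acknowledgments and use of AI}
This note was written by an AI model, without machine computation. Several of its techniques are borrowed. Lemma \ref{lem:local} is a form of the Chevalley--Weil formula. Lemma \ref{lem:rigid} is the rigidity argument of Scott \cite{Scott} and Katz \cite{Katz}. Applying Scott's formula to symmetric and exterior squares is familiar from the study of Hurwitz groups \cite{DTZ}. Lemma \ref{lem:gram} uses the Gram matrix argument behind the usual bounds for spherical codes.

\subsection{Context and further directions}
Automorphisms explain the first non-hyperelliptic examples of torsion Ceresa classes \cite{BLLS,BS}. Condition \eqref{star} was verified for the Fricke--Macbeath curve in \cite{BLLS}; see also \cite[\S1.3]{QZ}. Qiu and Zhang gave further examples in genera $3$, $4$ and $5$. They showed that no other Hurwitz curve with group $\mathrm{PSL}_2(\mathbb F_q)$ satisfies \eqref{star}, and they expected that there is no example in genus $6$. Theorem \ref{thm:main} confirms this, and shows that the genera which occur are exactly $3,4,5,7$ and $9$. The curve $X_9$ is not among their examples, and we have not seen it recorded elsewhere. The closest earlier finiteness theorem that we know is Qiu's \cite{Qiu}, which concerns Hecke-invariant trilinear forms for Shimura curves.

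The main point of our proof is that, by Max Noether's theorem, $H^1(X)^{\otimes2}$ contains the quadratic differentials. This turns a cubic condition on the character of $H^1(X)$ into linear conditions on the eigenvalues of the inertia generators.

These criteria are sufficient for vanishing but not necessary. So we do not settle the conjectures of Qiu and Zhang on the vanishing of $\Delta_X$ itself \cite[Conjectures 1.3.2 and 1.4.1]{QZ}. Our theorems show that examples of large genus need a different mechanism. The constant $10^8$ is crude, and it would be interesting to list all curves satisfying the criteria of Laga and Shnidman.

\subsection{Conventions}
Curves are smooth, connected and projective over $\C$. We put
\[V=H^0(X,\omega_X),\qquad H=H^1(X,\C)=V\oplus\overline V,\qquad Q=H^0(X,\omega_X^{\otimes2}),\]
and $\zeta_n=e^{2\pi i/n}$. For representations of a finite group $G$ we write $\langle A,B\rangle=\dim\mathrm{Hom}_G(A,B)$. For an automorphism $\gamma\ne1$, let $F(\gamma)$ be its number of fixed points and $h(\gamma)$ the genus of $X/\langle\gamma\rangle$. If $\xi_p$ is the derivative of $\gamma$ at a fixed point $p$, the Lefschetz and Eichler formulas \cite[Chapter V]{FK} read
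\begin{equation}\label{eq:traces}
\tr(\gamma|H)=2-F(\gamma),\qquad \tr(\gamma|V)=1+\sum_p\frac{\xi_p}{1-\xi_p},\qquad \tr(\gamma|Q)=\sum_p\frac{\xi_p^2}{1-\xi_p}.
\end{equation}
For $g\ge2$, the group $\Aut X$ acts faithfully on $H$ and has order at most $84(g-1)$ (Hurwitz), and its elements have order at most $4g+2$ (Wiman). Distinct involutions $\sigma,\tau$ satisfy the Castelnuovo--Severi inequality
\begin{equation}\label{eq:CS}
g\le 2h(\sigma)+2h(\tau)+1 .
\end{equation}

\section{The proof of Theorem \ref{thm:main}}

\subsection{A curve of genus nine}

\begin{lemma}\label{lem:nine}
The curve $X_9$ is non-hyperelliptic and satisfies \eqref{star}.
\end{lemma}

\begin{proof}
The curve $Y$ is the smooth plane quartic $w^4=u^3+1$, and $Y\to E$ is branched at $E[2]$. So $X_9\to E$ is branched at $E[4]$, and $X_9$ has genus $9$. It is non-hyperelliptic because it dominates $Y$.

Consider the $96$ maps $\phi(p)=\zeta p+t$ of $E$, with $\zeta^6=1$ and $t\in E[4]$. Multiplication by $2$ intertwines $\phi$ with $\phi_0(p)=\zeta p+2t$. The function $\phi_0^*v/v$ has divisor $4[0]-4[q]$ for some $q\in E[2]$, so it is a square. Thus $\phi_0$ has two lifts to $Y$, and these induce two lifts of $\phi$ to $X_9$. We obtain a group $G$ of order $192$.

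A fixed point of $\phi$ in $E[4]$ gives one fixed point of each lift. Any other fixed point of $\phi$ gives two fixed points of exactly one lift. The traces of the two lifts on $H$ are therefore as follows.
\[
\begin{array}{l|c|c}
\phi&\text{number}&\text{traces}\\\hline
\text{identity}&1&18,\ -14\\
\zeta=1,\ t\neq0&15&2,\ 2\\
\zeta\text{ of order }6&32&1,\ 1\\
\zeta\text{ of order }3&32&-3,\ 1\\
\zeta=-1,\ 2t=0&4&-2,\ -2\\
\zeta=-1,\ 2t\ne0&12&-6,\ 2
\end{array}
\]
Two rows need a word. If $\zeta$ has order $3$, exactly one of the three fixed points of $\phi$ lies in $E[4]$, and the lift of order $3$ fixes all five points above them. In the last row, the four fixed points are the solutions of $2p=t$, and they lie outside $E[4]$. The fibre of $X_9$ over each of them is the fibre of $Y$ over $t$, so a single lift fixes all eight points.

The sum of the cubes of the traces is $3088+240+64-832-64-2496=0$. Hence $(H^{\otimes3})^G=0$.
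\end{proof}

\subsection{Identities for the constituents of $H$}
For the rest of this section, $X$ is a non-hyperelliptic curve satisfying \eqref{star}, and $G=\Aut X$. Then $H^G=0$, so $X/G\simeq\P^1$. Let $(e_1,\dots,e_r)$ be the signature. The group $G$ has generators $x_1,\dots,x_r$ with product $1$, where $x_i$ generates a point stabilizer and has derivative $\zeta_{e_i}$ there. Riemann--Hurwitz gives
\[2g-2=|G|\Bigl(r-2-\sum_i 1/e_i\Bigr).\]
For a representation $W$, let $W_i(\lambda)$ be the multiplicity of $\lambda$ as an eigenvalue of $x_i$. The first lemma holds for any action with quotient $\P^1$ on a curve of genus at least $2$.

\begin{lemma}\label{lem:local}
For every representation $W$ of $G$,
\begin{align*}
\langle W,H\rangle&=2\dim W^G+(r-2)\dim W-\sum_iW_i(1),\\
\langle W,Q\oplus\overline Q\rangle&=3(r-2)\dim W-\sum_i\bigl(W_i(1)+W_i(\zeta_{e_i})+W_i(\zeta_{e_i}^{-1})\bigr).
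\end{align*}
\end{lemma}

\begin{proof}
Let $\theta_i$ be the character of $\langle x_i\rangle$ with $\theta_i(x_i)=\zeta_{e_i}$. As virtual characters,
\[H=2+(r-2)\C[G]-\sum_i\Ind_{\langle x_i\rangle}^G1,\qquad
Q\oplus\overline Q=3(r-2)\C[G]-\sum_i\Ind_{\langle x_i\rangle}^G(1+\theta_i+\theta_i^{-1}).\]
At the identity this is Riemann--Hurwitz. Elsewhere it follows from \eqref{eq:traces}, because $2\Re\frac{\xi^2}{1-\xi}=-1-\xi-\xi^{-1}$ when $|\xi|=1$. Now apply Frobenius reciprocity.
\end{proof}

A \emph{constituent} will mean an irreducible subrepresentation $\rho$ of $H$, up to isomorphism. We write $d$ for its dimension, $m$ for its multiplicity in $H$, and $\nu$ for its Frobenius--Schur indicator. The character of $H$ is rational, so Galois conjugates of constituents are constituents. Since $H=V\oplus\overline V$, the multiplicity $m$ is even when $\nu\ne0$.

\begin{lemma}\label{lem:identities}
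For every constituent $\rho$ and every $k$ prime to $|G|$,
\begin{align}
(r-2)d-\sum_i\rho_i(1)&=m,\tag{M}\label{M}\\
\sum_i\sum_\lambda\rho_i(\lambda)^2&=(r-2)d^2+2,\tag{R}\label{R}\\
\sum_i\bigl(\rho_i(1)+\rho_i(-1)\bigr)&=(r-2)d+2\nu,\tag{S}\label{S}\\
\sum_i\bigl(\rho_i(1)+\rho_i(\zeta_{e_i}^k)+\rho_i(\zeta_{e_i}^{-k})\bigr)&=3(r-2)d.\tag{N}\label{N}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{M} is the first formula of Lemma \ref{lem:local} for $W=\rho$. Since $H$ is self-dual, \eqref{star} says that $\langle W,H\rangle=0$ for every $W\subset H\otimes H$. Taking $W=\rho\otimes\overline\rho$ gives \eqref{R}.

Next subtract the formulas for $\Sym^2\rho$ and $\bigwedge^2\rho$. The difference of their characters is $\gamma\mapsto\tr\rho(\gamma^2)$. Its average is $\nu$ over $G$, and $\rho_i(1)+\rho_i(-1)$ over $\langle x_i\rangle$. This gives \eqref{S}.

Finally, $\Sym^2V\to Q$ is surjective by Noether's theorem, as $X$ is non-hyperelliptic. So $Q$ and $\overline Q$ embed in $H\otimes H$, and $\langle\rho,Q\oplus\overline Q\rangle=0$. The second formula of Lemma \ref{lem:local}, applied to the Galois conjugates of $\rho$, gives \eqref{N}.
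\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\rho$ be a constituent. Let $\rho'$ be an irreducible representation with finite image of
\[\Gamma=\langle x_1,\dots,x_r\mid x_i^{e_i},\ x_1\cdots x_r\rangle .\]
If $\rho'_i(\lambda)=\rho_i(\lambda)$ for all $i$ and $\lambda$, then $\rho'\simeq\rho$.
\end{lemma}

\begin{proof}
The image $G'$ of $\Gamma$ in $G\times\mathrm{GL}(\rho')$ acts on a curve $X'$ with the same signature. Apply Lemma \ref{lem:local} on $X'$ to $W=\rho\otimes\overline{\rho'}$. By \eqref{R}, the result is $0\le2\dim W^{G'}-2$.
\end{proof}

\subsection{Curves with at least four branch points}

\begin{lemma}\label{lem:signature}
The signature is $(2,2,2,2,2)$, $(2,2,2,e)$ or $(2,e,f)$, with $e,f\ge3$.
\end{lemma}

\begin{proof}
Sum \eqref{N} over $H$. The right side is $6g(r-2)$. An index with $e_i\ge3$ contributes at most $2g$ on the left. An index with $e_i=2$ contributes $4g-2h(x_i)<4g$. So if exactly $t>0$ of the $e_i$ equal $2$, then $t>2r-6$. Since $g\geq2$ excludes $(2,2,e)$ and $(2,2,2,2)$, only the listed signatures remain.

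If $t=0$, then $r=3$ and each $x_i$ has only the eigenvalues $1,\zeta_{e_i}^{\pm1}$ on $H$. Rationality forces $e_i\in\{3,4,6\}$. If $e_i$ is even, the involution $\sigma=x_i^{e_i/2}$ has the same invariants in $H$ as $x_i$. Then the ramified cover $X/\langle\sigma\rangle\to X/\langle x_i\rangle$ preserves the genus, which must be $0$, and $X$ is hyperelliptic. This leaves $(3,3,3)$, for which $g=1$.
\end{proof}

\begin{lemma}\label{lem:four}
If $r\ge4$, then $g\le5$.
\end{lemma}

\begin{proof}
For $(2,2,2,2,2)$, equation \eqref{S} gives $d=\nu=1$. So $G$ is abelian and generated by four involutions, and $2g-2=|G|/2\le8$.

For $(2,2,2,e)$, equation \eqref{S} reads $d+\rho_4(1)+\rho_4(-1)=2\nu$. So every constituent is orthogonal, with $d\le2$ and $m$ even. If $d=1$, then \eqref{M} forces $m=2$ and $\rho(x_i)=-1$ for all $i$.

If $d=2$, then $\rho(x_4)$ is a rotation without eigenvalue $\pm1$. By irreducibility and determinants, two of $x_1,x_2,x_3$ act as reflections and the third as a scalar. By \eqref{M} the scalar is $-1$ and $m=2$. By \eqref{N} the eigenvalues of $x_4$ are $\zeta_e^{\pm k}$ for every $k$, so $e\in\{3,4,6\}$. By Lemma \ref{lem:rigid} there are at most three such constituents.

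Suppose that $g\ge6$. Then $g=6$, or $g=7$ and the one-dimensional constituent occurs.
\begin{itemize}
\item If $e=6$, then $x_4^3=-1$ on $H$, so $X$ is hyperelliptic.
\item If $e=4$, then $|G|$ is $40$ or $48$. But $G$ acts through a $2$-group on each constituent.
\item If $e=3$, then $g=6$ and $|G|=60$. But $G$ acts through a group of order dividing $12$ on each constituent.
\end{itemize}
As $G$ acts faithfully on $H$, each case is impossible.
\end{proof}

\subsection{Curves with three branch points}
From now on we assume that $g\ge6$. The signature is then $(2,e,f)$, and we call the generators $x,y,z$.

The involution $x$ is not central. Otherwise $X/\langle x\rangle\to\P^1$ would be a Galois cover with at most two branch points, and $X$ would be hyperelliptic. So \eqref{eq:CS} gives
\begin{equation}\label{eq:hx}
4h(x)\ge g-1,\qquad\text{and hence}\qquad h(x)\ge2 .
\end{equation}

\begin{lemma}\label{lem:reduce}
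Up to exchanging $e$ and $f$, the signature is $(2,6,6)$, or $(2,4,f)$ with $f\ge5$, or $(2,3,f)$ with $f\ge7$.
\end{lemma}

\begin{proof}
Let $\gamma\in\{y,z\}$ have order $n$, and let $c(\gamma)$ be the multiplicity of $\zeta_n$ as an eigenvalue on $H$. Summing \eqref{N} over $H$ gives
\begin{equation}\label{eq:sumN}
h(y)+c(y)+h(z)+c(z)=g+h(x).
\end{equation}
A non-trivial character of $\langle\gamma\rangle$ has multiplicity $2h(\gamma)-2+b$ in $H$, where $b$ counts the branch points of $X\to X/\langle\gamma\rangle$ at which it is ramified. Here $b\geq1$ because $\gamma$ has a fixed point, and $b\ne1$ because the local monodromies have product $1$. Hence $h(\gamma)\le g/n$.

Let $\varphi$ be Euler's function. If $\varphi(n)\ge4$, then $2h(\gamma)+4c(\gamma)\le2g$, so
\begin{equation}\label{eq:half}
h(\gamma)+c(\gamma)\le\tfrac12\bigl(g+h(\gamma)\bigr).
\end{equation}
If this applied to both $y$ and $z$, then \eqref{eq:sumN} would give $h(x)\le g/5$. By \eqref{eq:hx} this contradicts $g\ge6$. So we may take $e\in\{3,4,6\}$, and it remains to exclude $e=6$ with $\varphi(f)\ge4$.

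In that case, let $c_j$ be the multiplicity of $\zeta_j$ as an eigenvalue of $y$ on $H$. Then
\[2g=c_1+c_2+2c_3+2c_6,\qquad \tr(y|H)=c_1-c_2-c_3+c_6\le1,\qquad 2h(y^3)=c_1+2c_3 .\]
It follows that $3(h(y)+c(y))=2g+\tr(y|H)-h(y^3)\le2g+1-h(y^3)$. With \eqref{eq:sumN} and \eqref{eq:half} this yields
\[6h(x)+2h(y^3)\le g+2+3h(z).\]
We have $x\ne y^3$, since $G$ is not cyclic. So the left side is at least $2(g-1)$, by \eqref{eq:CS} and \eqref{eq:hx}. Thus $f\,h(z)\le g\le4+3h(z)$, and $(f,g)$ is one of $(5,6)$, $(5,7)$, $(5,10)$, $(7,7)$.

The corresponding orders of $G$ are $75$, $90$, $135$, $63$, and only $90$ is even. A group of order $90$ has a normal Sylow $5$-subgroup. This would be $\langle z\rangle$, forcing $|G|\le10$.
\end{proof}

For a constituent $\rho$, let the multiplicities of the eigenvalues $1$ and $-1$ be $d^+,d^-$ for $x$, then $u,u'$ for $y$, and $w,w'$ for $z$. Let $P(y)$ and $P(z)$ be the terms of $y$ and $z$ in \eqref{R}, and $N(y)$ and $N(z)$ their terms in \eqref{N}. Lemma \ref{lem:identities} becomes
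\begin{equation}\label{eq:tri}
\begin{aligned}
m&=d^--u-w,&\qquad P(y)+P(z)&=2d^+d^-+2,\\
2\nu&=u+u'+w+w',&\qquad N(y)+N(z)&=d+d^+ .
\end{aligned}
\end{equation}
Note that $P(y),P(z)\ge d$, with equality exactly when the eigenvalues are distinct. Also $\nu\ge0$. We call $\rho$ \emph{real} if $\nu=1$ and \emph{complex} if $\nu=0$. If $d^+=0$, then the image of $\rho$ is abelian, so $d=m=1$ and $\rho$ is complex.

\begin{lemma}\label{lem:266}
The signature is not $(2,6,6)$.
\end{lemma}

\begin{proof}
Suppose it is. Then $\Re\tr\rho(y)=N(y)-d/2+(u-u')/2$, and likewise for $z$. So \eqref{eq:tri} gives
\[S(\rho):=\Re\bigl(\tr\rho(y)+\tr\rho(z)\bigr)=d^++u+w-\nu\ \ge\ 0 .\]
Summing over the constituents,
\[\sum mS(\rho)=4-F(y)-F(z)\le2,\qquad \sum md^+=2h(x)\ge4 .\]
We have $S(\rho)\ge d^+$ unless $\rho$ is real with $u=w=0$.

Take such an exceptional $\rho$. Then $m=d^-\ge2$ and $m(d^+-1)\le2$, and $N(y)$ and $N(z)$ are even. If $d^+=2$, then $d=4$ and one of $N(y),N(z)$ equals $4$. This gives $P(y)+P(z)\ge12>10$, contrary to \eqref{eq:tri}. So $d^+=1$ and $P(y)+P(z)=2d$. Then $y$ and $z$ each have distinct eigenvalues, and $d+1=N(y)+N(z)\le4$. Therefore $d=3$ and $m=2$, and both $y$ and $z$ have eigenvalues $-1,\zeta_6^{\pm1}$. By Lemma \ref{lem:rigid} there is at most one exceptional constituent.

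Comparing the two sums, we see that the exceptional constituent occurs and that $F(y)=1$. Moreover the other constituents have $S(\rho)=d^+$ and $\sum md^+=2$. By \eqref{eq:tri}, those with $d^+>0$ are either one real constituent with $(d,m)=(4,2)$, or a conjugate pair with $(d,m)=(2,1)$.

All the constituents named so far contribute an even integer to $\tr(y|H)=1$. The rest are one-dimensional. They form at most two conjugate pairs, with $y=\zeta_6^{\pm1}$ or $y=\zeta_3^{\pm1}$, and each pair contributes $\pm1$. So exactly one pair occurs. Either $g=6$ and all $d\le3$, or $g=8$ and all $d\le4$.

Now $|G|=12(g-1)$, so $G$ has an element of prime order $\ell=g-1$. By Lemma \ref{lem:rigid}, the character of each constituent takes values in $\Q(\zeta_3)$. This element therefore has rational trace on each constituent. Since $d<\ell-1$, it acts trivially on all of them, which is absurd.
\end{proof}

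\subsection{The constituents for $e=3$ and $e=4$}
Let $\Pi$ be the set of primitive $f$-th roots of unity.

\begin{lemma}\label{lem:types}
Let $e\in\{3,4\}$. Every complex constituent has $m=1$ and, up to complex conjugation, is one of the following.
\begin{itemize}
\item[$\alpha$:] $d=1$, with $x=-1$, $y=\zeta_e$ and $z=-\zeta_e^{-1}$.
\item[$\beta$:] $d=2$ and $f\in\{6,8,12\}$. The eigenvalues are $\pm1$ for $x$ and $\zeta_e^{\pm1}$ for $y$. Those of $z$ are $\zeta_f$ and $-\zeta_f^{-1}$.
\end{itemize}
Every real constituent has $m=2$ and is of one of the following types.
\[
\begin{array}{c|c|c|c|l}
\text{type}&d&(u,u')&(w,w')&\text{eigenvalues of }z\\\hline
R_7&7&(1,0)&(1,0)&\text{distinct, including }\Pi\\
R_5&5&(1,0)&(0,1)&\text{distinct, including }\Pi\\
R_5'&5&(0,1)&(1,0)&\text{distinct, including }\Pi\\
R_3&3&(0,1)&(0,1)&\text{distinct, including }\Pi\\
R_6&6&(2,0)&(0,0)&\text{distinct, including }\Pi\\
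R_4&4&(1,1)&(0,0)&\text{distinct, including }\Pi\\
R_6'&6&(1,1)&(0,0)&\zeta_6^{\pm1}\text{ twice, }\zeta_3^{\pm1}\text{ once; only for }f=6
\end{array}
\]
A real constituent is determined by its type and the eigenvalues of $z$.
\end{lemma}

\begin{proof}
The only possible eigenvalues of $y$ are $\pm1$ and $\zeta_e^{\pm1}$. So $N(y)=d-u'$, and $N(z)=d^++u'$ for every choice of $k$ in \eqref{N}.

Suppose that $\rho$ is complex. Then $u=u'=0$, so $P(y)\ge d^2/2\ge2d^+d^-$. Hence $d\le P(z)\le2$. If $d=1$, we get $\alpha$. If $d=2$, neither $x$ nor $y$ is scalar, so $m=1$ and the eigenvalues of $z$ have product $-1$. As $N(z)=1$, each inverse pair in $\Pi$ contains exactly one of these eigenvalues. So $\varphi(f)\le4$, and when $\varphi(f)=4$ both eigenvalues are primitive. This gives $\beta$, which is unique by Lemma \ref{lem:rigid}.

Suppose that $\rho$ is real. All elements of $\Pi$ then have the same multiplicity $c$ as eigenvalues of $z$. Put $U=u+u'$ and $A=d^--d^+$. Then \eqref{eq:tri} becomes
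\begin{equation}\label{eq:real}
d^+=w+2c-u',\qquad m=2c+A-U,\qquad P(z)+\tfrac12A^2=2+Ud-\tfrac12U^2-u^2-u'^2 .
\end{equation}
Since $d^+\ge1$ and $d^-\ge m\ge2$, we have $P(z)\ge d\ge3$. So $U\ne0$.

\textbf{If $U=1$}: Then $d$ is odd and $P(z)+A^2/2=d+1/2$. So $A=\pm1$ and $z$ has distinct eigenvalues. As $m\ge2$, we get $c=A=1$ and $m=2$. Hence $d=5+2w-2u'$, which gives the first four types.

\textbf{If $U=2$}: Then $w=w'=0$, the number $A$ is even, and $d=4c-2u'+A$. The last equation of \eqref{eq:real} can be rewritten as
\[\bigl(P(z)-d-4c(c-1)\bigr)+4(c-1)^2+\tfrac12A(A-2)+2u'(u'-1)=0 .\]
When $\varphi(f)\ge4$, all four terms are non-negative, so all vanish. Thus $c=1$, $P(z)=d$, $u'\le1$ and $m=A=2$. This gives $R_6$ and $R_4$.

When $f=6$, let $c'$ be the multiplicity of $\zeta_3$. Then $d=2c+2c'$ and $m=2(c'+u'-1)$, and the equation reads
\[(c-1)^2+(c'-1)^2+(c'-c+u')^2=2-\tfrac12(u^2+u'^2).\]
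If $u'\ne1$, the right side is $0$, which forces $c=c'=1$ and $u'=m=0$. So $u'=1$ and $c'\ge1$. The solutions are $(c,c')=(1,1)$ and $(2,1)$, giving $R_4$ and $R_6'$.

The final assertion follows from $d^+=w+2c-u'$ and Lemma \ref{lem:rigid}.
\end{proof}

By a \emph{piece} we mean a real constituent, or $\alpha$ or $\beta$ if it occurs. Then $H$ is the sum of $\rho\oplus\overline\rho$ over the pieces, so $g$ is the sum of their dimensions. As $g\ge6$, some piece is real. For $\gamma\neq1$ put
\[s(\gamma):=\sum_{\text{pieces }\rho}\Re\tr\rho(\gamma)=1-\tfrac12F(\gamma).\]
We will use two facts about fixed points.
\begin{enumerate}
\item[(a)] If $\gamma\ne1$ is a power of $y$ or $z$, then $s(\gamma)\le\frac12$. Also $s(z^2)\le s(z)$.
\item[(b)] Let $\gamma\ne1$ be a power of $z$ that is not conjugate to a power of $x$ or $y$. Then $\langle\gamma\rangle$ has exactly $|G|/(fF(\gamma))$ conjugates.
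\end{enumerate}
For (b), note that point stabilizers are cyclic. So the fixed sets of the conjugates of $\langle\gamma\rangle$ partition an orbit of size $|G|/f$.

\begin{lemma}\label{lem:monomial}
Let $\rho$ be a real constituent, viewed as a Euclidean space. Suppose that $\gamma\in G$ has one eigenvalue equal to $1$ or $-1$, and that all its other eigenvalues are $\pm i$. Then $G$ transitively permutes $d$ orthogonal lines, and $\gamma^2$ preserves each of them.
\end{lemma}

\begin{proof}
Let $v$ be a real unit eigenvector of $\gamma$. On $v^\perp$ the operator $\gamma$ is skew-symmetric, so $(v',\gamma v')=\pm(v',v)^2$ for every vector $v'$. The absolute values of the inner products between elements of $Gv$ therefore form a finite subset of $[0,1]$ that is closed under squaring. So they are all $0$ or $1$. The lines through $Gv$ span the space by irreducibility, and $\gamma^2$ is $-1$ on $v^\perp$.
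\end{proof}

\subsection{Curves of signature $(2,4,f)$}

\begin{lemma}\label{lem:24}
The case $e=4$ does not occur.
\end{lemma}

\begin{proof}
Lemma \ref{lem:monomial} applies with $\gamma=y$ to the types $R_7,R_5,R_5',R_3$. Both $x$ and $y$ act on the lines with order at most $2$, and $d$ is odd, so $z$ permutes the lines cyclically. Its eigenvalues are thus the $d$-th roots of unity or their negatives. These are $f$-th roots of unity and include $\Pi$. So the four types can occur only for $f=7,10,5,6$ respectively.

\textbf{If $f\ge7$}: By (a), $s(y)=\sum(u-u')\le\frac12$, where the sum runs over the real pieces. No available type has $u<u'$, so every real piece has type $R_4$. There is then just one, with $z$-eigenvalues $\Pi$. Since $g\ge6$, the piece $\beta$ occurs, and $f$ is $8$ or $12$.

For $f=12$ we find $s(z^2)\ge2+1-1$, contrary to (a). For $f=8$, the involution $z^4$ acts as $-1$ on $R_4$ and $\beta$. As $X$ is non-hyperelliptic, $\alpha$ occurs too. So $g=7$, $|G|=96$, $F(y)=2$ and $F(z^2)=4$. By (b), $\langle z^2\rangle$ has three conjugates. But $x,y,z$ act on a three-element set with order at most $2$ and have product $1$, so they cannot generate a transitive group.

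\textbf{If $f=5$}: The only available pieces are $R_5'$ and $R_4$. Both must occur, so $g=9$ and $|G|=320$. The group $S_5$ is generated by a transposition, a $4$-cycle and a $5$-cycle with product $1$. In the standard representation twisted by the sign, these have the eigenvalues of type $R_4$. By Lemma \ref{lem:rigid}, $S_5$ is a quotient of $G$. But $3\nmid320$.

\textbf{If $f=6$}: The available pieces are $\beta,R_3,R_4,R_6'$. They contribute $0,0,0,1$ to $s(z)$, so $R_6'$ is absent by (a). Hence $R_4$ occurs and $g\in\{6,7,9\}$.

We identify $R_4$. Let $\theta$ be a rotation of order $3$ of $\R^2$, and let $\kappa$ be a reflection. On $\R^2\oplus\R^2$ put
\[x(v_1,v_2)=(-\kappa v_1,-v_2),\qquad z(v_1,v_2)=(\theta v_2,v_1),\qquad y=(zx)^{-1}.\]
These have the eigenvalues of type $R_4$. They generate a group of order $72$, with normal subgroup $\langle\theta\rangle\times\langle\theta\rangle$ and dihedral quotient of order $8$. The representation is irreducible, because the four characters of the normal subgroup occurring in it are distinct and are permuted transitively.

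By Lemma \ref{lem:rigid} this group is a quotient of $G$. As $|G|=24(g-1)$, we get $g=7$. So $R_3$ occurs, $|G|=144$, and $G$ has a normal Sylow $3$-subgroup. A $3$-group acting on $\R^3$ fixes a non-zero vector. By normality, this subgroup acts trivially on $R_3$. But it contains $z^2$, which does not.
\end{proof}

\subsection{Curves of signature $(2,3,f)$}

\begin{lemma}\label{lem:23}
If $e=3$, then $X$ is the Fricke--Macbeath curve or $X_9$.
\end{lemma}

\begin{proof}
Here $u'=0$, so the real pieces have type $R_5$, $R_6$ or $R_7$. The eigenvalues of $z$ include $\Pi$, so $\varphi(f)\le6$ and $f\in\{7,8,9,10,12,14,18\}$. The piece $\alpha$ requires $6\mid f$, and $R_5$ requires $\varphi(f)=4$. When $\varphi(f)=4$, the types $R_6$ and $R_7$ have one further pair $\lambda^{\pm1}$ of non-real eigenvalues of $z$.

We first exclude $R_5$ for $f=8$ and $f=12$. Lemma \ref{lem:monomial}, with $\gamma=z^{f/4}$, would give a transitive subgroup of $S_5$ that is a quotient of the $(2,3,4)$ or $(2,3,6)$ triangle group. Such a subgroup is solvable, so its order divides $20$. Then $y$ maps to $1$, and the subgroup has order at most $2$. This is impossible.

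\textbf{If $f=14$ or $18$}: We get $s(z)\ge1$ or $s(z^3)\ge3-1$ respectively, contrary to (a).

\textbf{If $f=10$}: The piece $R_5$ contributes $0$ to $s(z)$. Pieces of type $R_6$ or $R_7$ come in Galois conjugate pairs, which contribute $1$ or $3$. By (a) only $R_5$ occurs, and $g=5$.

\textbf{If $f=9$}: The pieces $R_6$ and $R_7$ contribute $0$ and $1$ to $s(z)$, so only $R_6$ occurs. Then $g=6$, $|G|=180$, $F(y)=2$ and $F(z^3)=8$. By (b), $\langle z^3\rangle$ would have $5/2$ conjugates.

\textbf{If $f=8$}: The pieces $\beta,R_6,R_7$ contribute $0,0,1$ to $s(z)$, so $R_7$ is absent. Then $g\in\{6,8\}$, $|G|=48(g-1)$ and $F(z^2)=6$. By (b), $G$ acts transitively on a set of size $5$ or $7$. On this set $z$ has order at most $4$. So $G$ acts through a quotient of the $(2,3,4)$ triangle group $S_4$, which is impossible.

\textbf{If $f=7$}: Then $X$ is a Hurwitz curve with $g\in\{6,7,13\}$. The only genera below $100$ of Hurwitz curves are $3,7,14,17$ \cite{Conder}. The only Hurwitz curve of genus $7$ is the Fricke--Macbeath curve \cite{Macbeath}.

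\textbf{If $f=12$}: The contributions of the possible pieces to $(s(z),s(z^2))$ are
\[\alpha:\ (\tfrac12,-\tfrac12),\qquad \beta:\ (0,1),\qquad
\begin{array}{c|ccc}
&\lambda=\zeta_3&\lambda=i&\lambda=\zeta_6\\\hline
R_6&(-1,1)&(0,0)&(1,1)\\
R_7&(0,2)&(1,1)&(2,2)
\end{array}\]
By (a), $s(z^2)\le s(z)\le\frac12$. Suppose that some piece has positive second entry. Then it is the only such piece, $\alpha$ occurs, and $s(z^2)=s(z)=\frac12$. This forces the piece to be $\beta$. So the only real piece is $R_6$ with $\lambda=i$.

The involution $\sigma=z^6$ acts as $-1$ on this piece and on $\beta$, and as $1$ on $\alpha$. Hence $\sigma$ is central. Since $X$ is non-hyperelliptic, $\alpha$ occurs. So $E'=X/\langle\sigma\rangle$ has genus $1$, and $g$ is $7$ or $9$.

If $g=7$, then $s(y)=-\frac12$, so $F(y)=3$. But $y$ has three fixed points on $E'$, and having odd order it fixes every point above them. One of them is the image of a point with stabilizer $\langle y\rangle$, and so has two preimages. Thus $F(y)\ge4$, a contradiction.

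So $g=9$ and $|G|=192$. Take the image of a fixed point of $z$ as the origin of $E'$. Then $z$ induces an automorphism of order $6$ of this elliptic curve, so $E'\simeq E\simeq\C/\Z[\zeta_3]$. The translations in $G/\langle\sigma\rangle$ form a $\Z[\zeta_3]$-submodule of order $16$, which must be $E[4]$. The branch locus of $X\to E$ has $16$ points, contains $0$, and is invariant under these translations. So it equals $E[4]$.

The double covers with this branch locus form a torsor under $E[2]$, on which $z$ fixes no non-zero element. Hence $z$ lifts to at most one of them. It lifts to $X_9$ by the proof of Lemma \ref{lem:nine}, so $X\simeq X_9$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be non-hyperelliptic and satisfy \eqref{star}. If $g\ge6$, then Lemmas \ref{lem:signature}, \ref{lem:four}, \ref{lem:reduce}, \ref{lem:266} and \ref{lem:24} leave only the signatures $(2,3,f)$. Lemma \ref{lem:23} then identifies $X$. Conversely, $X_9$ satisfies \eqref{star} by Lemma \ref{lem:nine}, and the Fricke--Macbeath curve does so by \cite{BLLS} or \cite[\S1.3]{QZ}.

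For any $g$, Lemma \ref{lem:signature} shows that $X\to X/\Aut X\simeq\P^1$ has at most five branch points. There are finitely many topological types of such covers in each genus, and each type has at most two moduli.
\end{proof}

\section{The proof of Theorem \ref{thm:forms}}

In this section $X$ is any non-hyperelliptic curve of genus $g\ge10^8$, and $G=\Aut X$. Let $\psi$ be the character of $V$. Since $H^0(J,\Omega_J^3)=\bigwedge^3V$, we must bound
\begin{equation}\label{eq:D}
D:=\dim\bigl(\textstyle\bigwedge^3V\bigr)^G=\displaystyle\frac1{6|G|}\sum_{\gamma\in G}\bigl(\psi(\gamma)^3-3\psi(\gamma)\psi(\gamma^2)+2\psi(\gamma^3)\bigr).
\end{equation}
We will use that an automorphism of order $j\geq 2$ of a curve of genus $k$ has at most $2+2k/(j-1)$ fixed points. This follows from Riemann--Hurwitz.

\subsection{Moments of the character}

\begin{lemma}\label{lem:gram}
Let $\Gamma$ be a finite group of automorphisms of a curve of genus $k\ge1$. Write its character on holomorphic differentials as $a+ib$, with $a,b$ real. Put $t=\max(-a,0)$ and $T=\sum t^2$. Then, with all sums over $\Gamma$,
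\[\sum b^2\le\sum a^2,\qquad \sum|a|\le2(k+|\Gamma|),\qquad T^2\le k^2T+k(k+|\Gamma|)^2 .\]
\end{lemma}

\begin{proof}
The sums of $a+ib$ and of $(a+ib)^2$ are non-negative integers. The second gives the first inequality. By \eqref{eq:traces}, $a(\gamma)\le1$ for $\gamma\ne1$. So $\sum t\le\sum\max(a,0)\le k+|\Gamma|$, which gives the second inequality.

The form $B(f_1,f_2)=\sum_{\gamma,\delta}f_1(\gamma)f_2(\delta)a(\gamma^{-1}\delta)$ on real functions is positive semi-definite. If $\epsilon$ is the indicator function of the identity, then
\[B(\epsilon,\epsilon)=k,\qquad B(\epsilon,t)=-T,\qquad B(t,t)\le kT+\Bigl(\sum t\Bigr)^2 .\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Apply this to $X$, with $\psi=a+ib$ and $g+|G|\le85g$. We get $T\le g^2+85^2g$ and $\sum a^2\le g^2+T+|G|$. Therefore
\begin{equation}\label{eq:moments}
T\le1.0001g^2,\qquad \sum b^2\le\sum a^2\le2.001g^2,\qquad\sum|\psi|^2\le4.002g^2 .
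\end{equation}

\begin{lemma}\label{lem:far}
If $t(\gamma)\le0.99g$ for all $\gamma\in G$, then $D\ge g$.
\end{lemma}

\begin{proof}
We have $b(1)=0$, and $a\le1$ away from the identity. So
\[\sum\psi^3=\sum(a^3-3ab^2)\ge g^3-0.99gT-3\sum b^2\ge0.0099g^3-7g^2 .\]
By Cauchy--Schwarz and \eqref{eq:moments},
\[3\Bigl|\sum\psi(\gamma)\psi(\gamma^2)\Bigr|\le3g\sqrt{84g\cdot4.002g^2}\le56g^{5/2}\le0.0056g^3 .\]
Finally, $2|\sum\psi(\gamma^3)|\le168g^2$. So \eqref{eq:D} gives $504gD\ge6|G|D\ge0.004g^3$.
\end{proof}

\subsection{Double covers of curves of small genus}

\begin{lemma}\label{lem:near}
If $t(\sigma)>0.99g$ for some $\sigma\in G$, then $D\ge g/50$.
\end{lemma}

\begin{proof}
We have $F(\sigma)>2+1.98g$, so $\sigma$ is an involution. Put $Z=X/\langle\sigma\rangle$ and $h=h(\sigma)$. Since $t(\sigma)=g-2h$ and $X$ is non-hyperelliptic, $1\le h<g/200$. By \eqref{eq:CS}, $\sigma$ is central. The group $\overline G=G/\langle\sigma\rangle$ acts faithfully on $Z$.

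Let $V^\pm$ be the eigenspaces of $\sigma$, with characters $\psi^\pm$, and put $n=\dim V^-=g-h$. Since $V^+\otimes\bigwedge^2V^-\subset\bigwedge^3V$,
\begin{equation}\label{eq:near}
2|\overline G|\,D\ \ge\ \sum_{\overline\gamma\in\overline G}\psi^+(\gamma)\bigl(\psi^-(\gamma)^2-\psi^-(\gamma^2)\bigr).
\end{equation}
Here $\gamma$ is either lift of $\overline\gamma$.

We claim that
\begin{equation}\label{eq:sup}
|\psi^-(\gamma)|\le3h+1\qquad\text{whenever }\overline\gamma\ne1 .
\end{equation}
To see this, compute $2\psi^-(\gamma)=\psi(\gamma)-\psi(\gamma\sigma)$ by \eqref{eq:traces}. Consider a fixed point of $\overline\gamma$ with derivative $\xi$. If it is not a branch point of $X\to Z$, the points above it contribute $\pm2\xi/(1-\xi)$. If it is a branch point, the point above it contributes $2\eta/(1-\xi)$, where $\eta^2=\xi$.

Suppose that $\overline\gamma$ has order $j$ and has a fixed point. Then $|1-\xi|\ge4/j$, and there are at most $2+4h/j$ fixed points. Also $j\le4h+2$, by Wiman's bound when $h\geq2$ and directly when $h=1$. Hence $|\psi^-(\gamma)|\le j/2+h\le3h+1$, as claimed.

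\textbf{If $h\ge2$}: Then $|\overline G|\le84(h-1)$. Lemma \ref{lem:gram} for $Z$, together with \eqref{eq:moments}, gives
\[\sum_{\overline G}|\psi^+|^2\le2h\cdot2(h+|\overline G|)\le340h^2,\qquad \sum_{\overline G}|\psi^-|^2\le\tfrac12\sum_G|\psi|^2\le2.001g^2 .\]
By \eqref{eq:sup} and Cauchy--Schwarz,
\[\sum_{\overline\gamma\ne1}|\psi^+||\psi^-|^2\le3.5h\sqrt{340\cdot2.001}\;hg\le92h^2g .\]
Also $\sum_{\overline G}|\psi^+(\gamma)\psi^-(\gamma^2)|\le84h^2g$. So \eqref{eq:near} gives
\[168hD\ge hn^2-176h^2g\ge0.11hg^2,\]
and $D\ge g$.

\textbf{If $h=1$}: The translations in $\overline G$ act freely on the $2n$ branch points, so $|\overline G|\le12n$. In \eqref{eq:near}, the identity contributes $n^2-n$. By \eqref{eq:sup}, an element of order greater than $2$ contributes at least $-20$ to the real part. An involution contributes at least $-16-n$, and at most three involutions are translations.

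Now let $\overline\gamma$ be any other involution, so that $\psi^+(\gamma)=-1$. If $\gamma^2=1$, it contributes at least $n-16$. If $\gamma^2=\sigma$, then all four fixed points of $\overline\gamma$ are branch points, because $\gamma^2$ fixes the points above them. Distinct involutions have disjoint fixed sets, so this happens at most $n/2$ times. In total,
\[24nD\ge n^2-n-20\cdot12n-3n-\tfrac12n^2=\tfrac12n^2-244n .\]
As $n=g-1$, this gives $D\ge g/50$.
\end{proof}

\begin{commentary}
The case $h=1$ cannot be handled with absolute values alone. There the involutions of $Z$ contribute to \eqref{eq:near} on the same scale as the identity, so their signs matter.
\end{commentary}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
One of Lemmas \ref{lem:far} and \ref{lem:near} applies to $X$. In both cases $D\ge g/50$.
\end{proof}

\begin{thebibliography}{BLLS}

\bibitem[BS]{BS} A. Beauville and C. Schoen, \emph{A non-hyperelliptic curve with torsion Ceresa cycle modulo algebraic equivalence}, arXiv:2106.08390.

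\bibitem[BLLS]{BLLS} D. Bisogno, W. Li, D. Litt and P. Srinivasan, \emph{Group-theoretic Johnson classes and a non-hyperelliptic curve with torsion Ceresa class}, arXiv:2004.06146.

\bibitem[Con]{Conder} M. Conder, \emph{The genus of compact Riemann surfaces with maximal automorphism group}, J. Algebra 108 (1987), 204--247.

\bibitem[DTZ]{DTZ} L. Di Martino, M. C. Tamburini and A. E. Zalesskii, \emph{On Hurwitz groups of low rank}, Comm. Algebra 28 (2000), 5383--5404.

\bibitem[FK]{FK} H. Farkas and I. Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.

\bibitem[GS]{GS} B. Gross and C. Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier 45 (1995), 649--679.

\bibitem[Kat]{Katz} N. Katz, \emph{Rigid Local Systems}, Princeton University Press, 1996.

\bibitem[LS]{LS} J. Laga and A. Shnidman, \emph{Vanishing criteria for Ceresa cycles}, arXiv:2406.03891.

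\bibitem[Mac]{Macbeath} A. M. Macbeath, \emph{On a curve of genus 7}, Proc. London Math. Soc. 15 (1965), 527--542.

\bibitem[Qiu]{Qiu} C. Qiu, \emph{Finiteness properties for Shimura curves and modified diagonal cycles}, arXiv:2310.20600.

\bibitem[QZ]{QZ} C. Qiu and W. Zhang, \emph{Vanishing results in Chow groups for the modified diagonal cycles}, arXiv:2209.09736.

\bibitem[Sco]{Scott} L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.

\bibitem[Zha]{Zhang} S.-W. Zhang, \emph{Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010), 1--73.

\end{thebibliography}

\end{document}
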